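\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_r}
\newcommand{\kk}{\Bbbk}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ospn}{\mathfrak{osp}(2\vert 2n)}
\newcommand{\Ub}{\overline{U}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\mb}{\overline{\mathfrak{m}}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Hi}{\mathsf{H}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{Lem}{Lemma}[section]
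\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\title[Knots invisible to $\mathfrak{osp}(2\vert 2n)$]{Relative modular categories from $\mathfrak{osp}(2\vert 2n)$\\ do not detect the unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq1$ and every prime $r\geq5$ not dividing $n(n+3)$, we construct non-trivial knots whose universal invariant in the restricted unrolled quantum group of $\mathfrak{osp}(2\vert 2n)$ at an $r$\textsuperscript{th} root of unity is trivial.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A basic test of a topological quantum field theory (TQFT) is whether it recognizes the unknot. The TQFT of a semisimple modular tensor category fails this test for a simple reason. Its twist has finite order $N$, so that adding $N$ full twists to a bundle of strands can change a knot without changing its invariants. The TQFTs attached to relative modular categories \cite{CGP,BCGP,DR} escape this argument, because their twists have infinite order. Their knot invariants are polynomials, the first examples being those of Akutsu, Deguchi and Ohtsuki \cite{ADO}. Such polynomials bound the Seifert genus \cite{LV}, and they can separate mutant knots and be non-trivial on untwisted Whitehead doubles \cite{Ha}. To ask whether one of them detects the unknot is to ask an analogue of the well-known question about the Jones polynomial. For the latter, there are non-trivial links with trivial polynomial \cite{EKT} and non-trivial knots whose polynomial is trivial modulo a given power of two \cite{EF}.

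Porter and Young \cite{PY} constructed a relative modular category $\cat(r,n)$ from the Lie superalgebra $\ospn$, for each odd $r\geq3$ not dividing $n$. It assigns to a zero-framed knot $J$ a natural endomorphism $z_J$ of the identity functor, the universal invariant, which determines the invariants of all colorings of all satellites of $J$. In particular, it determines a Laurent polynomial $\Phi_J$ in $n+1$ variables. In this paper we show that this information does not suffice to recognize the unknot.

\begin{mainthm}
Let $n\geq1$ and let $r\geq5$ be a prime which does not divide $n(n+3)$. Then there is a non-trivial knot $J$ such that $z_J$ is the identity on every object of $\cat(r,n)$. In particular, $\Phi_J=1$.
\end{mainthm}

No inequality between $r$ and $n$ is assumed, so the rank can be arbitrarily large at a fixed root of unity. A single knot can be chosen for finitely many pairs $(r,n)$ at once. Dehn surgery on it produces irreducible toroidal $3$-manifolds with the same invariants as lens spaces, for all flat connections at which these are defined (Corollary \ref{cor:lens}).

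Connected sum multiplies invariants, but knots have no inverses. The main difficulty is therefore to rule out a positivity phenomenon which would prevent cancellation. The proof has the following steps.
\begin{itemize}
\item Proposition \ref{prop:cable}: A formula for cables with $r$ strands. It shows that, near integral weights, the polynomial of such a cable depends only on the jets of $\Phi_J$ at finitely many atypical points, at each of which $\Phi_J=1$.
\item Proposition \ref{prop:linear}: The linear terms of these jets span, over $\Q$, a vector space over the cyclotomic field. This is proved with weight systems modulo $r$.
\item Proposition \ref{prop:span}: Cabling turns powers of linear terms into all the remaining generators of the algebra of jets, up to Weyl group invariants.
\item Proposition \ref{prop:average}: There are non-trivial knots whose universal invariants have average equal to the identity on $V\otimes V^{\vee}$, for every Verma module $V$.
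\end{itemize}
Together with a satellite operation based on the Borromean rings, the last step doubles the order of vanishing of $\Phi_J-1$. Finitely many repetitions prove the theorem.

Our use of multiplicity spaces for cables follows Rosso and Jones \cite{RJ}; see also \cite{vdV} and, for $\mathfrak{sl}(2\vert1)$ at generic $q$, \cite{HK}. When the number of strands is the order of $q$, we determine the coefficients from the fact that a cable of slope one of the unknot is unknotted. Proposition \ref{prop:linear} adapts to characteristic $r$ the relation between quantum and finite type invariants of \cite{BL,BN}.

The knots obtained here are satellites, and the proof does not give small examples. It leaves open composite $r$, the prime $r=3$ and primes dividing $n+3$. It would be interesting to know whether the theorem holds for every relative modular category.

\section{Reminders on knot invariants from $\ospn$}

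\subsection{Conventions}

Throughout, $n\geq1$ and $r\geq5$ is a prime not dividing $n(n+3)$. Put
\[
q=e^{2\pi\sqrt{-1}/r},\qquad \omega=q^2,\qquad \kk=\Q(q).
\]
For $s$ prime to $r$, let $\sigma_s$ be the automorphism $q\mapsto q^s$ of $\kk$. It acts on polynomials and rational functions through their coefficients. Knots lie in $S^3$ and are oriented and zero-framed. The unknot is $O$, and $J^{\#N}$ is the connected sum of $N$ copies of $J$.

\subsection{The category of weight modules}

Let $\g=\ospn$. The dual of its Cartan subalgebra has an orthogonal basis $\delta_0,\dots,\delta_n$ with $\langle\delta_0,\delta_0\rangle=-1$ and $\langle\delta_i,\delta_i\rangle=1$ for $i\geq1$. The even positive roots are $2\delta_i$ and $\delta_i\pm\delta_j$ with $1\leq i<j$, and the odd positive roots are $\delta_0\pm\delta_i$. Let $\Lambda=\bigoplus_i\Z\delta_i$ and let $\Lambda_R\subset\Lambda$ be the root lattice. Set
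\[
\rho_{\bar0}=\sum_{i=1}^n(n+1-i)\delta_i,\qquad \rho=\rho_{\bar0}-n\delta_0,\qquad \pi=2r\rho_{\bar0}-2\rho .
\]
To a weight $\lambda$ attach the point $X=(X_0,\dots,X_n)$ of $T=(\C^\times)^{n+1}$ with $X_i=q^{2\langle\lambda+\rho,\delta_i\rangle}$. Functions on $T$ are thereby functions of $\lambda$. We write $X^\gamma$ for the monomial with exponent $\gamma\in\Lambda$, and $X^s=(X_0^s,\dots,X_n^s)$ for $s\in\Z$. Let $W$ be the group generated by the permutations and inversions of $X_1,\dots,X_n$, and let $\widehat W$ be generated by $W$ and the inversion of $X_0$. With $u(Z)=Z+Z^{-1}$ and $u_i=u(X_i)$, the Weyl denominators of $\mathfrak{sp}(2n)$ and $\g$ are
\[
D^{\mathrm{ev}}=\prod_{i=1}^n(X_i-X_i^{-1})\prod_{1\leq i<j\leq n}(u_i-u_j),
\qquad
D=\frac{D^{\mathrm{ev}}}{\prod_{i=1}^n(u_i-u_0)}.
\]

Let $\cat=\cat(r,n)$ be the ribbon category of weight modules over the restricted unrolled quantum group of $\g$, and let $\Ub$ be the subalgebra generated by the $E_i$, $F_i$ and $K_i^{\pm1}$. We use the following facts from \cite[\S3]{PY}.
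\begin{enumerate}
\item The $R$-matrix is $\big(\sum_a c_aE_a\otimes F_a\big)\mathcal H$. Here $E_a$ and $F_a$ run through the Poincar\'e--Birkhoff--Witt (PBW) bases, $c_a\neq0$, and $\mathcal H$ acts on vectors of weights $\lambda,\mu$ by $q^{-\langle\lambda,\mu\rangle}$.
\item The Verma module $V(\lambda)$ has dimension $r^{n^2}4^n$ and twist $\theta_\lambda=q^{-\langle\lambda-\pi,\lambda\rangle}$.
\item Call $\lambda$ \emph{generic} if $X^{r\alpha}\neq1$ for all roots $\alpha$. In this case, every module with weights in $\lambda+\Lambda_R$ is a direct sum of simple projective modules $V(\lambda-\gamma)$, $\gamma\in\Lambda_R$, and their parity shifts.
\item The modified trace can be normalized so that, for generic $\lambda$, the modified dimension of $V(\lambda)$ is $\qd=D(X)/D^{\mathrm{ev}}(X^r)$.
\end{enumerate}

\subsection{The knot polynomial}

Cutting a knot $J$ open defines a natural endomorphism $z_J$ of the identity functor of $\cat$. Since the framing is zero, the factors $\mathcal H$ cancel up to monomials in the $K_i$, and $z_J$ is the action of an even element of $\Ub$. Let $\Phi_J(\lambda)$ be the scalar by which it acts on $V(\lambda)$. Then $\Phi_O=1$ and $\Phi_{J\#J'}=\Phi_J\Phi_{J'}$.

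Let $T_r\subset T$ be the $r$-torsion subgroup. For $k\in\F$, put
\[
x_k=(\omega^k,\omega^k,\omega^{n-1},\dots,\omega^2,\omega)\in T_r .
\]
Let $\UU\subset T_r$ be the union of the $\widehat W$-orbits of the points $x_k$.

\begin{Lem}\label{lem:basic}
The function $\Phi_J$ is a $\widehat W$-invariant element of $\kk[X_0^{\pm1},\dots,X_n^{\pm1}]$. It satisfies
\begin{equation}\label{eq:linkage}
\Phi_J(\omega Z,\omega Z,X_2,\dots,X_n)=\Phi_J(Z,Z,X_2,\dots,X_n),
\end{equation}
and it equals $1$ on $\UU$.
\end{Lem}

\begin{proof}
As $z_J\in\Ub$ is defined over $\kk$, the function $\Phi_J$ is a $\kk$-linear combination of the functions $q^{\langle\lambda,\gamma\rangle}$, $\gamma\in\Lambda_R$. Tensoring with a one-dimensional module does not change the invariant of a zero-framed knot. Such modules exist in all weights $\mu$ with $2\langle\mu,\Lambda_R\rangle\subset r\Z$, so only $\gamma\in2\Lambda_R$ occur.

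The category $\cat$ consists of the Yetter--Drinfeld modules over a Nichols algebra of diagonal type. Reflection at a simple root induces a braided monoidal equivalence of such categories \cite{HS,BLS}, given by the Lusztig isomorphism of \cite{He}. For an even simple root, this is an autoequivalence of $\cat$ which transforms weights by the corresponding reflection. The Chevalley automorphism reverses the coproduct and sends $\mathcal R$ to $\mathcal R_{21}$, so it gives a braided autoequivalence which negates weights. These transformations generate $\widehat W$, and braided equivalences preserve the invariants of zero-framed knots. The weights of $V(\lambda)$ form a $\widehat W$-invariant multiset translated by $\lambda-\frac\pi2$, and $X_i=q^{2\langle\lambda-\pi/2,\delta_i\rangle}$. This proves invariance for generic $\lambda$, and hence for all $\lambda$.

If $\langle\lambda,\delta_0-\delta_1\rangle=0$, then $F_0$ sends the highest-weight vector of $V(\lambda)$ to a non-zero highest-weight vector. This gives \eqref{eq:linkage}. Finally, $V(0)$ surjects onto the unit object, so $\Phi_J(x_n)=1$. The last claim follows.
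\end{proof}

A \emph{pattern} is a knot $P$ in the complement of an unknotted circle, its axis. The satellite $P(J)$ is formed by tying into $J$ the strands which pass through a disc bounded by the axis. When $P$ is colored by $V(\lambda)$, these strands carry a tensor product $Y$ of copies of $V(\lambda)$ and $V(\lambda)^\vee$, and $P$ is the closure of an endomorphism $f$ of $Y$. The knot $P(J)$ corresponds to $f\circ z_J$.

Suppose that the winding number $w$ of $P$ is non-zero and that $\lambda$ and $w\lambda$ are generic. Write $Y=\bigoplus_\gamma V(w\lambda-\gamma)\otimes M_\gamma$, with $M_\gamma$ a super vector space. Taking modified traces gives the finite sum
\begin{equation}\label{eq:satellite}
(\qd\,\Phi_{P(J)})(\lambda)=\sum_{\gamma\in\Lambda_R}\str(f\vert M_\gamma)\,(\qd\,\Phi_J)(w\lambda-\gamma).
\end{equation}
The coefficients $\str(f\vert M_\gamma)$ are obtained from the supertraces of $f$ on the weight spaces of $Y$ by inverting a unitriangular integer matrix. They are therefore entire functions of $\lambda$.

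\section{Satellite operations}

\subsection{The Weyl denominator}

Every rational function $f$ on $T$ is uniquely a sum $\sum_{m\in\Lambda/r\Lambda}f_m$, where $X^{-m}f_m$ is a rational function of $X^r$. Each $f_m$ is a linear combination of translates of $f$ by $T_r$. Put
\[
x(m)=(\omega^{m_0},\omega^{-m_1},\dots,\omega^{-m_n})\in T_r .
\]
Call $t\in\C^{n+1}$ \emph{regular} if $t_i\neq0$ for $i\geq1$ and $t_i\neq\pm t_j$ for $0\leq i<j$. For $x\in T_r$ and $t$ regular, let $\nu(x)$ be the order at $\tau=0$ of $D(xe^{\tau t})$. This is the number of even positive roots with $x^\alpha=1$, minus the number of odd ones.

\begin{Lem}\label{lem:denominator}
\begin{enumerate}
\item The function $\nu$ takes its minimum $\nu_0$ at every point of $\UU$. In particular, $D_m(xe^{\tau t})=O(\tau^{\nu_0})$ for all $m$ and all $x\in T_r$.
\item If $D_m\neq0$, then $x(m)\in\UU$.
\end{enumerate}
\end{Lem}

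\begin{proof}
Let $D'$ be the Weyl denominator of $\mathfrak{sp}(2n-2)$ and $\nu'$ its order function. We first show that $\nu'$ is minimal at $(\omega^{n-1},\dots,\omega)$. Build a point by adding one coordinate at a time. Adding $\omega^a$ when $j$ coordinates already lie in $\{\omega^{\pm a}\}$ increases the order by $j$ if $a\neq0$, and by $2j+1$ if $a=0$. These costs increase with $j$, so a sequence of cheapest choices is optimal. After $\omega,\dots,\omega^{i-1}$ have been added, the cost of $\omega^a$ is the number of integers in $[1-i,i-1]$ congruent to $a$. This is least for $a=i$, proving the claim.

If the zeroth coordinate of $x$ equals another coordinate or its inverse, and $x'$ is obtained by deleting both, then $\nu(x)=\nu'(x')-1$. Otherwise no odd root contributes, and $\nu(x)\geq\min\nu'$. This proves the first statement.

Partial fractions in $u_0$ give
\begin{equation}\label{eq:partial}
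D=\sum_{i=1}^n\pm\left(\frac1{1-X_0X_i^{-1}}+\frac1{1-X_0^{-1}X_i^{-1}}-1\right)D'(X_1,\dots,\widehat{X_i},\dots,X_n).
\end{equation}
The exponents of $D'$ are the signed permutations of $(n-1,\dots,1)$. The second statement follows from $(1-Z)^{-1}=(1+Z+\dots+Z^{r-1})(1-Z^r)^{-1}$.
\end{proof}

For $x\in\UU$, we can therefore define
\[
\beta_{x,m}(t)=\lim_{\tau\to0}\frac{D_m}{D}(xe^{\tau t})\in\kk(t_0,\dots,t_n).
\]
This function is homogeneous of degree zero.

\subsection{Cables}

For $s$ prime to $r$, let $C_s$ be the $(r,s)$-cable pattern. It is the closure of the $s$\textsuperscript{th} power of the product of the standard generators of the braid group on $r$ strands.

\begin{Prop}\label{prop:cable}
There are rational functions $b_{s,m}$, independent of $J$, such that
\[
\Phi_{C_s(J)}(X)=\sum_{m\,:\,x(m)\in\UU}b_{s,m}(X)\,\Phi_J\big(x(m)X^r\big).
\]
Moreover, $b_{1,m}=D_m/D$, and $b_{s,m}(xe^{\tau t})\to(\sigma_s\beta_{x,m})(t)$ as $\tau\to0$, for $x\in\UU$ and $t$ regular.
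\end{Prop}

\begin{proof}
Let $B\in\End(V(\lambda)^{\otimes r})$ be the product of the braid generators multiplied by the framing correction $\theta_\lambda^{1-r}$. On $M_\gamma$, we have
\[
B^r=\theta_{r\lambda-\gamma}\,\theta_\lambda^{-r^2}=q^{-\langle\gamma,\gamma+\pi\rangle}q^{2r\langle\lambda,\tilde\gamma\rangle},
\qquad \tilde\gamma=\gamma-\tfrac{r-1}2\pi .
\]
The eigenvalues of $X^{-\tilde\gamma}B$ on $M_\gamma$ are thus roots of unity of order dividing $r^2$. Its supertrace $c_\gamma$ is independent of $\lambda$ by continuity, and lies in $\kk$ since $B$ is defined over $\kk[q^{\pm\langle\lambda,\delta_i\rangle}]$. It follows that
\[
\str(B^s\vert M_\gamma)=\sigma_s(c_\gamma)X^{s\tilde\gamma}.
\]
Let $m$ be the class of $\gamma-\rho$ modulo $r\Lambda$. Then $\tilde\gamma\equiv m$, and the weight $r\lambda-\gamma$ corresponds to the point $x(m)X^r$. With $N_m=\sum_{\tilde\gamma\equiv m}c_\gamma X^{\tilde\gamma}$, equation \eqref{eq:satellite} reads
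\[
(\qd\,\Phi_{C_s(J)})(X)=\sum_m(\sigma_sN_m)(X^s)\,(\qd\,\Phi_J)\big(x(m)X^r\big).
\]
Now $C_1(O)=O$. Taking $s=1$ and $J=O$ and comparing components, we find $N_m(X)\,\qd(x(m)X^r)=\qd_m(X)$. Since $\qd$ has rational coefficients and $\qd_m/\qd=D_m/D$, the formula holds with
\[
b_{s,m}(X)=\frac{D_m}{D}(X^s)\,\frac{\kappa(X)}{\kappa(x(m)X^r)},\qquad \kappa(X)=\frac{\qd(X^s)}{\qd(X)} .
\]
The function $\kappa$ is $\widehat W$-invariant, regular and non-zero on $T_r$. At $x_k$, the non-vanishing factors of $D$ which involve $X_0$ or $X_1$ cancel in pairs, so $\kappa(x_k)$ is independent of $k$. Hence $\kappa$ is constant on $\UU$, and the limit is as stated.
\end{proof}

\subsection{Orders of vanishing}

\begin{Def}
A function $f$ on $T$ has \emph{depth at least $d$} if $(Df)(xe^{\tau t})=O(\tau^{d+\nu_0})$ for all $x\in T_r$ and all regular $t$ with $t_0=0$.
\end{Def}

\begin{Prop}\label{prop:depth}
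If $\Phi_J-1$ has depth at least $d$, then so does $\Phi_{P(J)}-\Phi_{P(O)}$, for every pattern $P$.
\end{Prop}

\begin{proof}
The function $D^{\mathrm{ev}}(X^r)$ has order $n^2$ at every point of $T_r$. If $P$ has non-zero winding number, the claim is therefore immediate from \eqref{eq:satellite}. We deduce the remaining case by interpolation.

First, there are a module $Z\in\cat$ with weights in $\frac12\Lambda_R$ and a linear functional $\psi$ on $\End_\C(Z)$ such that
\[
(\psi\otimes\id)(c_{Y,Z}\circ c_{Z,Y})=z_J-1\quad\text{on every }Y\in\cat.
\]
Indeed, consider the module induced from a vector $v$ of weight $\mu\in\frac12\Lambda_R$ over the Cartan part. It has basis $F_bE_av$. By the form of the $R$-matrix, the matrix coefficient of the double braiding from $v$ to $F_bE_av$ is a non-zero multiple of $E_bF_aK_{-2\mu-|a|}$, where $|a|$ is the weight of $E_a$. These elements span $\Ub$, so a finite sum of such modules serves as $Z$.

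Open $P$ and its axis to a string link in which the axis is a vertical line on the left. Color the axis by $Z$ and $P$ by $V(\lambda)$, obtaining an endomorphism $\Theta$ of $Z\otimes V(\lambda)$. Adding $j$ full twists between the two strands gives a pattern $P_j$ of winding number $j$, with $P_0=P$. Its diagram can be arranged to meet the axis only in one double braiding with a bundle of strands. Writing $c^2$ for the double braiding on $Z\otimes V(\lambda)$, we conclude that
\[
(\Phi_{P_j(J)}-\Phi_{P_j(O)})(\lambda)\,\id=(\psi\otimes\id)(\Theta\circ c^{2j}).
\]

Lift $xe^{\tau t}$ to a line of weights $\lambda_0+\tau\lambda_1$ with $\lambda_0\in\Lambda$. At $\tau=0$ all weights involved are rational, so the eigenvalues of the twists, and hence those of $c^2$, are roots of unity. Some power $c^{2N}$ is therefore unipotent modulo every power of $\tau$. It follows that each Taylor coefficient in $\tau$ of the last display is a polynomial in $j\in N\Z$. The coefficients which are required to vanish do so for $j\neq0$, and therefore also for $j=0$.
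\end{proof}

\section{The algebra of jets}

\subsection{Basic definitions}

A \emph{family} is a collection $f=(f_x)_{x\in\UU}$ of polynomials in $\kk[t_0,\dots,t_n]$ which satisfies $f_{wx}(wt)=f_x(t)$ for all $w\in\widehat W$. We use two graded algebras of families.
\begin{itemize}
\item $\Sy$ consists of the families for which $f_{x_k}\vert_{t_0=t_1}$ is independent of both $k$ and $t_0$.
\item $\OO$ consists of the families not involving $t_0$ for which $f_{x_k}\vert_{t_1=0}$ is independent of $k$.
\end{itemize}
Setting $t_0=0$ gives a homomorphism $\Sy\to\OO$, which we suppress from the notation. Let $\m\subset\OO$ be the ideal of elements of positive degree and $\widehat\OO$ the completion of $\OO$ by degree. By Lemma \ref{lem:basic}, the Taylor series of $\Phi_J(xe^t)\vert_{t_0=0}$, for $x\in\UU$, form an element $\mathsf j(J)\in\widehat\OO$ with constant term $1$.

A function $\chi:\F\to\kk$ has \emph{parity $d$} if $\chi(-a)=(-1)^d\chi(a)$. For such $\chi$ and $d\geq1$, define the power sum $p_d[\chi]\in\Sy_d$ by
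\[
p_d[\chi]_x=\sum_{i=1}^n\chi(a_i)t_i^d-\chi(a_0)t_0^d,\qquad x=(\omega^{a_0},\dots,\omega^{a_n}).
\]
Conversely, to $g\in\Sy_d$ attach the function of parity $d$
\[
(\partial g)(k)=\frac1d\,\frac{\partial g_{x_k}}{\partial t_1}(1,1,0,\dots,0).
\]
Then $\partial p_d[\chi]=\chi$, while $\partial$ kills products of two or more power sums.

\begin{Lem}\label{lem:generators}
The algebra $\OO$ is generated by the power sums. Moreover, every $g\in\Sy_d$, $d\geq1$, satisfies $g\equiv p_d[\partial g]$ in $\OO/\m^2$.
\end{Lem}

\begin{proof}
Let $\mu_k$ be the number of integers in $[1-n,n-1]$ congruent to $k$. The stabilizer in $W$ of a point of $T_r$ is a product of symmetric groups and a hyperoctahedral group, whose invariants are generated by power sums. Given $f\in\OO$, we can thus subtract a polynomial in power sums and assume that $f_{x_k}\vert_{t_1=0}=0$ for all $k$.

By symmetry, $f_{x_k}$ is then divisible by the product of the $t_i$ with $i\geq1$ and $a_i=\pm k$, or of their squares if $k=0$. Up to sign, this product is an elementary symmetric function of degree $\mu_k+1$. Newton's identities express it through power sums supported on $\{\pm k\}$. The resulting element of $\OO$ vanishes at $x_{k'}$ for $k'\neq\pm k$, where there is one variable fewer. This proves generation. It also shows that $p_d[\chi]\in\m^2$ when $\chi$ is supported on $\{\pm k\}$ and $d>\mu_k+1$.

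The second statement holds for polynomials in power sums, so we may assume that $g$ vanishes at $t_0=0$. Then $g_{x_k}$ also vanishes at $t_0=t_1$. By symmetry, it is divisible by $t_0$ and by the $\mu_k+1$ linear forms $t_0\mp t_i$ with $a_i=\pm k$. Hence $(\partial g)(k)=0$ unless $d>\mu_k+1$, and so $p_d[\partial g]\in\m^2$.
\end{proof}

The constant families make $\OO$ a finite module over $\kk[t_1,\dots,t_n]^W$, since it is a submodule of a finite module. The latter ring is generated by the $p_{2i}[1]$. The quotient
\[
\Ob=\OO/(p_2[1],p_4[1],\dots)
\]
is therefore a finite-dimensional graded local $\kk$-algebra. Denote its maximal ideal by $\mb$.

\subsection{Linear terms}

Let $\phi_J(k)$ be the coefficient of $t_1$ in the Taylor series of $\Phi_J(x_ke^t)$. This is an odd function on $\F$. We claim that the full linear part of $\Phi_J$ along $\UU$ is
\[
y_J=p_1[\phi_J]\in\Sy_1 .
\]
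By \eqref{eq:linkage}, the coefficient of $t_i$ for $i\geq2$ is independent of $k$. Taking $k=a_i$ and exchanging $X_1$ with $X_i$ shows that it equals $\phi_J(a_i)$. The sum of the coefficients of $t_0$ and $t_1$ is also independent of $k$. Inverting $X_0$ and $X_1$ shows that this sum is odd in $k$, and hence zero. This proves the claim. The same argument shows that $p_1$ identifies the odd functions with $\Sy_1\simeq\OO_1$. Note that $y_{J\#J'}=y_J+y_{J'}$.

\begin{Prop}\label{prop:linear}
The elements $y_J$ span $\Sy_1$ as a vector space over $\Q$.
\end{Prop}

\begin{proof}
The ring $\mathfrak o=\Z_{(r)}[q]$ is a discrete valuation ring with uniformizer $h=q-1$, and $r\mathfrak o=h^{r-1}\mathfrak o$. Write $q^{\langle\lambda,\delta_i\rangle}=1+hl_i$ and let $R=\mathfrak o[l_i,(1+hl_i)^{-1}]$. In the PBW basis of \cite{Ya}, the root vectors, the duality maps and the normalized crossings $(\theta_\lambda^{-1}c)^{\pm1}$ of $V(\lambda)$ have entries in $R$.

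Modulo $h$, the module $V(\lambda)$ becomes a highest-weight module for $\g$ in characteristic $r$, whose highest weight has coordinates $l_i$, and both crossings become the flip. Modulo $h^2$, their difference is a unit multiple of $h$ times the flip composed with $\Omega-C$. Here $\Omega$ is the Casimir tensor and $C$ the Casimir eigenvalue. As in \cite{BL,BN}, the alternating sum of $\Phi$ over the resolutions of a knot with $N$ double points is then, modulo $h^{N+1}R$, a unit multiple of $h^N$ times the deframed weight system of $\g$.

Let $\Gamma$ be a connected Jacobi diagram of degree $N\geq2$ with $2m$ legs. By the STU relation it is an integer combination of chord diagrams, and deframing does not affect it. Its weight $w_\Gamma(l)$ is a polynomial of degree at most $2m$. The part $w^{\mathrm{top}}_\Gamma$ of degree $2m$ is obtained by placing on each leg the Cartan element $x$ with coordinates $l_i$. Differentiating in $l_1$, we obtain an integer combination of the functions $\phi_J$ which is congruent modulo $h^N$ to a unit multiple of
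\[
k\longmapsto h^{N-1}\frac{\partial w_\Gamma}{\partial l_1}(k-n,k-n,0,\dots,0).
\]
The last factor is a polynomial in $k$ of degree at most $2m-1$. Its coefficient of $k^{2m-1}$ is $c(\Gamma)=\partial_{l_1}w_\Gamma^{\mathrm{top}}(1,1,0,\dots,0)$.

We claim that, for each $1\leq m\leq\frac{r-1}2$, some $\Gamma$ has $c(\Gamma)\not\equiv0\bmod r$. We ignore overall signs. For the wheel, $w^{\mathrm{top}}=\str_\g(\ad_x^{2m})$, and summing over the roots gives
\[
c=c_m:=8m\,(4^{m-1}+n-1).
\]
In particular, $c_1=8n\not\equiv0$. For $m\geq2$, add to the wheel an internal edge which separates two legs from the others. Then $w^{\mathrm{top}}=\str_\g(S\circ\ad_x^{2m-2})$, where $S=\sum_i\ad_{e_i}\ad_x^2\ad_{e^i}$ for dual bases of $\g$.

Regard $\g$ as the symplectic Lie superalgebra of a space $E$ of superdimension $2n-2$. For an operator $M$ on $E$ with adjoint $M^\dagger$, we have $\sum_ie_iMe^i=\str M+M^\dagger$. If $a$ and $b$ are eigenvalues of $x$ on $E$, this identity shows that $S$ acts on the root space of $a-b$ by
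\[
2\str_E(x^2)+(n+1)(a-b)^2+(n+3)(a+b)^2 .
\]
Both $\str_E(x^2)$ and $\str_\g(\ad_x^{2m-2})$ vanish at $(1,1,0,\dots,0)$, so the first term does not contribute to $c$. The last term contributes only through the $4(n-1)$ roots $\pm\delta_1\pm\delta_j$ with $j\geq2$. Therefore
\[
c=(n+1)c_m+8m(n+3)(n-1).
\]
If $c_m\equiv0$, then $n\not\equiv1$, and this number is non-zero modulo $r$. This proves the claim.

We obtain $\frac{r-1}2$ polynomials of degrees $1,3,\dots,r-2$, which form a basis of the odd functions $\F\to\F$. Inserting a bubble into an edge of $\Gamma$ raises $N$ by one and multiplies $w_\Gamma$ by the Casimir eigenvalue $\pm4n$ of $\g$, which is a unit modulo $r$. Let $\mathcal M$ be the lattice of odd functions $\F\to\mathfrak o$. We have shown that, for all large $N$, the integer combinations of the $\phi_J$ which lie in $h^N\mathcal M$ surject onto $h^N\mathcal M/h^{N+1}\mathcal M$. They therefore surject onto $h^N\mathcal M/rh^N\mathcal M$, and so span $\mathcal M\otimes\Q$.
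\end{proof}

\subsection{The cabling operator}

For a family $g$, define
\[
(Ag)_x=\sum_m\beta_{x,m}\,g_{x(m)},\qquad A_s=\sigma_s\circ A\circ\sigma_s^{-1}.
\]
These operators are $\kk$-linear.

\begin{Lem}\label{lem:leading}
The degree $d$ part of the Taylor series of $\Phi_{C_s(J^{\#N})}$ along $\UU$ is a polynomial in $N$ of degree at most $d$, whose coefficient of $N^d$ is $\frac{r^d}{d!}A_s(y_J^d)$. Moreover, $A_s(y^d)\in\Sy_d$ for all $y\in\Sy_1$.
\end{Lem}

\begin{proof}
The degree $j$ part of $\Phi_J^N$ has degree at most $j$ in $N$, and its coefficient of $N^j$ is $y_J^j/j!$. The first statement follows from Proposition \ref{prop:cable}. It shows that $A(y_J^d)$ is a family of polynomials. By additivity of $y_J$ and Proposition \ref{prop:linear}, the same holds for every $A(y^d)$.

At $x_k$, the only term of \eqref{eq:partial} whose components have a pole along $t_0=t_1$ is $\pm(1-X_0X_1^{-1})^{-1}D'(X_2,\dots,X_n)$. Hence the restriction of $\beta_{x_k,m}$ to $t_0=t_1$ vanishes unless $m_0+m_1=0$, and in that case it is independent of $k$ and $t_0$. For $y=p_1[\phi]$, we have
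\begin{equation}\label{eq:y}
y_{x(m)}=-\sum_{i=0}^n\phi(m_i)t_i ,
\end{equation}
whose restriction is then also independent of $t_0$. Thus $A(y^d)\in\Sy_d$.
\end{proof}

To compute $\partial A(y^d)$, we introduce some notation. Write $2n-1=\mu r+e$ with $0\leq e<r$, and put $\eta=(-1)^e$. The interval $[1-n,n-1]$ meets each residue class $\mu$ or $\mu+1$ times. Let $\Hi\subset\F$ be the set of classes met $\mu+1$ times and $\Lo$ its complement. Both sets consist of consecutive residues and are stable under negation. A superscript $*$ means that $0$ is removed. We have $|\Hi|=e$, and $\Lo^*\neq\varnothing$ because $e+1\equiv2n\not\equiv0$. Put
\[
G(Z)=Z^{-n}(Z+1)\prod_{c\in\Hi}(Z-\omega^c),\qquad\text{so that}\quad G(Z^{-1})=\eta Z^{\mu r}G(Z).
\]
For $c\in\Hi^*$, let $\mathcal L_c(Z)$ be the multiple of the Laurent polynomial $G(Z)/(u(Z)-u(\omega^c))$ which takes the value $1$ at $\omega^c$. Write
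\[
L_c(a)=\mathcal L_c(\omega^a)=\sum_{b\in\F}L_{c,b}\,\omega^{ab},\qquad a\in\F .
\]

\begin{Lem}\label{lem:lagrange}
\begin{enumerate}
\item We have $L_{c,b}=0$ for $b\in\Lo$, and $L_{-c}(a)=L_c(-a)=\eta L_c(a)$. The function $L_c$ vanishes on $\Hi\setminus\{\pm c\}$.
\item The sum $\sum_{c\in\Hi^*}L_c(k)\omega^{ac}$ is symmetric in $a,k\in\F$. It equals $\omega^{ak}+\eta\omega^{-ak}$ if $a\in\Hi$.
\item If $a\in\Lo$ and $c\in\Hi^*$, then $L_c(a)\notin\Q$.
\end{enumerate}
\end{Lem}

\begin{proof}
The exponents of $\mathcal L_c$ lie in $[1-n,e-n]$, which reduces to $\Hi$. The rest of the first statement is read off from $G$.

Let $c$ run through representatives of $\Hi^*/\pm$, and let $v(a)$ be the vector with entries $\omega^{ac}+\eta\omega^{-ac}$. By the first statement, the $L_c$ are the Lagrange basis, at the nodes $c$, of the span of the entries of $v$. So the symmetric matrix $S$ with columns $v(c)$ is invertible, and the sum in the second statement equals $v(k)^tS^{-1}v(a)$. This proves the second statement.

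For the third, put $\{j\}=q^j-q^{-j}$. Since $e+1\equiv2n$, the powers of $q$ cancel and
\[
L_c(a)=\frac{q^a+q^{-a}}{q^c+q^{-c}}\prod_{c'\in\Hi\setminus\{\pm c\}}\frac{\{a-c'\}}{\{c-c'\}} .
\]
Let $\varpi=\{1\}$, a uniformizer of $\Z_{(r)}[q]$. Modulo $\varpi^3$,
\[
\frac{\{j\}}{\varpi}\equiv j\Big(1+\frac{j^2-1}{24}\varpi^2\Big),\qquad q^j+q^{-j}\equiv2\Big(1+\frac{j^2}{8}\varpi^2\Big).
\]
The $e-2$ residues $c'$ sum to zero. Hence $L_c(a)$ is a non-zero rational multiple of a number congruent to
\[
1+\tfrac1{24}(e+1)(a^2-c^2)\varpi^2 \pmod{\varpi^3}.
\]
The coefficient of $\varpi^2$ is a unit. On the other hand, a rational number congruent to $1$ modulo $\varpi$ is congruent to $1$ modulo $\varpi^{r-1}$, and $r-1\geq4$.
\end{proof}

\begin{Lem}\label{lem:formula}
Let $y=p_1[\phi]$ and $d\geq1$. Then $\chi=(-1)^d\,rd\,\partial A(y^d)$ is given by
\begin{align}
\chi(k)&=\sum_{a,b\in\F}\sum_{c\in\Hi^*}L_{c,b}\,\omega^{k(a+b)-ca}\big(\phi(a)+\phi(b)\big)^d-\eta\,2^{d-1}\sum_{a\in\F}\omega^{2ka}\phi(a)^d \label{eq:chi1}\\
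&=\eta\sum_{a\in\F}\sum_{b\in\Hi^*}L_b(a)\,\omega^{k(a+b)}\big(\phi(a)+\phi(b)\big)^d-\eta\,2^{d-1}\sum_{a\in\F}\omega^{2ka}\phi(a)^d. \label{eq:chi2}
\end{align}
\end{Lem}

\begin{proof}
Fix generic $t_0,t_1$ and let $(t_2,\dots,t_n)\to0$ along a generic line. The functions $\beta_{x_k,m}$ stay bounded. Indeed, $D_m$ is a combination of translates of $D$, and the factor $D'(X_2,\dots,X_n)$ has minimal order at $x_k$, by the proof of Lemma \ref{lem:denominator}. We may therefore discard the terms of \eqref{eq:y} with $i\geq2$ and sum over $m_2,\dots,m_n$.

With $X_i=\omega^{n+1-i}$ for $i\geq2$, the factors of $D$ which involve $X_0$ or $X_1$ multiply to $\pm\big((X_1^r-1)/(X_0^r-1)\big)^\mu Q$, where
\[
Q=\frac{G(X_1)}{G(X_0)}\cdot\frac{X_0-X_0^{-1}}{u_1-u_0}.
\]
The prefactor is a function of $X^r$, and so
\begin{equation}\label{eq:two}
(-1)^dA(y^d)_{x_k}(t_0,t_1,0,\dots,0)=\sum_{a,b\in\F}\big(\phi(a)t_0+\phi(b)t_1\big)^d\lim_{\tau\to0}\frac{Q_{(a,b)}}{Q}(\omega^ke^{\tau t_0},\omega^ke^{\tau t_1}).
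\end{equation}
Partial fractions in $X_0$ give, up to a Laurent polynomial,
\[
Q=\frac1{1-X_0X_1^{-1}}+\frac{\eta X_1^{-\mu r}}{1-X_0X_1}-\sum_{c\in\Hi^*}\frac{\mathcal L_c(X_1)}{1-\omega^{-c}X_0}.
\]
The normalization of the last terms is forced by the vanishing of $Q$ at $X_1=\omega^c$. The coefficient of $\tau^{-1}$ in $rQ_{(a,b)}$ is thus
\[
\frac{\delta_{a,-b}}{t_1-t_0}-\frac{\eta\,\delta_{a,b}\,\omega^{2ka}}{t_0+t_1}+\frac1{t_0}\sum_{c\in\Hi^*}L_{c,b}\,\omega^{k(a+b)-ca}.
\]
The coefficient of $\tau$ in $1/Q$ is $(t_1-t_0)+O((t_1-t_0)^2)$.

Differentiate \eqref{eq:two} in $t_1$ at $t_0=t_1=1$. The term with $\delta_{a,-b}$ contributes nothing: for $d\geq2$ it vanishes to second order, and for $d=1$ we have $\sum_b\phi(b)=0$. The other terms give \eqref{eq:chi1}. By Lemma \ref{lem:lagrange},
\[
\sum_cL_c(k)\omega^{-ca}=\eta\sum_{b\in\Hi^*}L_b(a)\omega^{kb}.
\]
Comparing the coefficients of $\omega^{kb}$ turns \eqref{eq:chi1} into \eqref{eq:chi2}.
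\end{proof}

\subsection{Spanning}

\begin{Prop}\label{prop:span}
For each $d\geq1$, the elements $A_s(y^d)$, with $y\in\Sy_1$ and $s$ prime to $r$, span the degree $d$ part of $\mb/\mb^2$ over $\Q$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:generators}, it suffices to show that the functions $\partial A_s(y^d)$, together with the constants if $d$ is even, span all functions of parity $d$. Their $\Q$-span is a $\kk$-subspace, since $d$\textsuperscript{th} powers span $\kk$, and it is stable under the Galois group. If it is proper, it is therefore annihilated by a non-zero \emph{rational} function $\ell:\F\to\Q$ of parity $d$ with $\sum_k\ell_k=0$. We derive a contradiction from $\sum_k\ell_k\chi(k)=0$, where $\chi$ is as in Lemma \ref{lem:formula} and $\phi$ is arbitrary.

Put $\vartheta_v=\sum_k\ell_k\omega^{kv}$. Since $\ell$ is rational and non-constant, $\vartheta_v=\sigma_v(\vartheta_1)\neq0$ for $v\neq0$. If $\Hi^*$ is empty, then \eqref{eq:chi2} gives $\sum_a\vartheta_{2a}\phi(a)^d=0$ for all odd $\phi$, which is false. So assume that $\Hi^*\neq\varnothing$, and let $c_0$ be the last element of the interval $\Hi$.

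\emph{Case $d=1$.} Put $\hat\phi(v)=\sum_a\phi(a)\omega^{av}$, an arbitrary odd function. For $k\neq0$, equation \eqref{eq:chi1} becomes
\[
\chi(k)=\begin{cases}\sum_{c\in\Hi^*}L_c(k)\hat\phi(k-c)-\eta\hat\phi(2k)&\text{if }k\in\Lo^*,\\[2pt]
\sum_{a\in\F}L_k(a)\hat\phi(k-a)&\text{if }k\in\Hi^*.\end{cases}
\]
By Lemma \ref{lem:lagrange}, the first line vanishes when $\phi$ is supported on $\Hi$, and the second vanishes when $\phi$ is supported on $\Lo$. We may therefore assume that $\ell$ is supported on one of the two sets.

If $\ell$ is supported on $\Lo$, the coefficient of $\hat\phi(v)$ gives
\[
\sum_{c\in\Hi^*}\ell_{v+c}L_c(v+c)=\eta\,\ell_{v/2}.
\]
Let $k$ be the first element of $\Lo$ with $\ell_k\neq0$, and take $v=k-c_0$. Only $c=c_0$ contributes, so $L_{c_0}(k)$ is rational.

If $\ell$ is supported on $\Hi$, we find instead $\sum_{c\in\Hi^*}\ell_cL_c(c-v)=0$. Let $k$ be the last element of $\Hi$ with $\ell_k\neq0$, and take $v=k-c_0-1$. For every other $c$ in the support, $c-v\in\Hi$, so that $L_c(c-v)\in\{0,\pm1\}$. Hence $L_k(c_0+1)$ is rational. Both conclusions contradict Lemma \ref{lem:lagrange}.

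\emph{Case $d\geq3$.} Fix $a\in\Lo^*$ and $b\in\Hi^*$. By \eqref{eq:chi2}, the monomials involving both $\phi(a)$ and $\phi(b)$ are, up to a factor $2\eta$, those of
\[
L_b(a)\Big(\vartheta_{a+b}\big(\phi(a)+\phi(b)\big)^d+\eta\,\vartheta_{a-b}\big(\phi(a)-\phi(b)\big)^d\Big).
\]
Here $L_b(a)\neq0$. The coefficients of $\phi(a)^{d-1}\phi(b)$ and $\phi(a)^{d-2}\phi(b)^2$ give $\vartheta_{a+b}=0$, a contradiction.

\emph{Case $d=2$.} Now $\vartheta_{-v}=\vartheta_v$, and the same computation gives
\begin{equation}\label{eq:mixed}
\vartheta_{a+b}=\eta\,\vartheta_{a-b},\qquad a\in\Lo^*,\ b\in\Hi^* .
\end{equation}
We first show that $\vartheta_1$ is rational.

Suppose that $\Hi^*$ and $\Lo^*$ each have at least four elements, so that $r\geq11$. Take $a=c_0+1+i$ and $b=c_0-j$, with $0\leq i<\frac12|\Lo^*|$ and $0\leq j<\frac12|\Hi^*|$. Comparing $(i,j)$ with $(i+1,j+1)$ gives $\vartheta_v=\vartheta_{v+2}$ for $1\leq v\leq\frac{r-7}2$. In particular, $\vartheta_2=\vartheta_4$, so $\sigma_2$ fixes $\vartheta_1$. Hence $\vartheta_v=\vartheta_1$ for $1\leq v\leq\frac{r-3}2$, and also for $v=\frac{r-1}2\equiv-\frac12$.

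Suppose instead that one of the two sets is $\{\pm c\}$. Then \eqref{eq:mixed} says that $\vartheta_{v+c}=\eta\vartheta_{v-c}$ for $v\neq0,\pm c$. Thus $\sigma_i(\vartheta_{2c})=\eta^{i-1}\vartheta_{2c}$ for $1\leq i\leq\frac{r-1}2$. This gives rationality if $\eta=1$. The value $\eta=-1$ is impossible for $r\geq11$ because $\sigma_4=\sigma_2^2$, and for $r=7$ because $\sigma_2^3=1$. For $r=5$ it forces $e=3$, that is, $r\mid n+3$.

So $\vartheta_v$ is a non-zero constant for $v\neq0$. Equation \eqref{eq:mixed} forces $\eta=1$, and hence $0\in\Lo$. For $a\in\Lo^*$, the coefficient of $\phi(a)^2$ now gives $\sum_{b\in\Hi^*}L_b(a)=2$. This equality also holds for $a\in\Hi$. The function $\sum_bL_b$ is therefore constant away from $0$, so its Fourier coefficients at all non-zero frequencies agree. By Lemma \ref{lem:lagrange}, its Fourier coefficients vanish on $\Lo$, which contains $0$ and a non-zero residue. Hence the function is zero, a contradiction.
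\end{proof}

\section{Knots with trivial universal invariant}

\subsection{Averaging}

We use two elementary remarks. Let $\mathcal V$ be a finite-dimensional vector space over $\Q$.
\begin{enumerate}
\item[(i)] Suppose that every $\Q$-linear map $\mathcal V\to\R$ which is non-negative on a subset $\Sigma$ is zero. Then $\Sigma$ generates $\mathcal V\otimes\R$ as a convex cone, so every element of $\mathcal V$ is a non-negative rational combination of elements of $\Sigma$.
\item[(ii)] Suppose that $\mathcal V$ is a $\kk$-vector space, $f:\mathcal V\to\R$ is $\Q$-linear and $f(a^dv)\geq0$ for all $a\in\kk$, where $d\geq1$. Then $f(v)=0$. Indeed, $\kk$ is dense in $\kk\otimes\R\simeq\C^{(r-1)/2}$, where $-1$ is a $d$\textsuperscript{th} power.
\end{enumerate}

\begin{Lem}\label{lem:cone}
Every element of $\mb$ is a non-negative rational combination of elements $\mathsf j(J)-1$.
\end{Lem}

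\begin{proof}
We apply (i) three times.

First, let $f:\Sy_1\to\R$ be non-negative on all $y_J$. Applying it to $C_s(J^{\#N})$ for large $N$ gives $f(A_sy_J)\geq0$, by Lemma \ref{lem:leading}. The numbers $L_b(a)$ are real, so \eqref{eq:chi2} shows that $A_{-s}=-A_s$ on $\Sy_1$. Hence $f(A_sy_J)=0$, and $f=0$ by Propositions \ref{prop:linear} and \ref{prop:span}. Since $y_J$ is additive, every $y\in\Sy_1$ has a positive multiple of the form $y_J$.

Second, let $f:\mb/\mb^2\to\R$ be non-negative on the classes of all $\mathsf j(J)-1$. Suppose that $f\neq0$, and let $d$ be the largest degree in which it is non-zero. The knots $C_s(J^{\#N})$ and the first step give $f(A_s(y^d))\geq0$ for all $y\in\Sy_1$. By (ii) these numbers vanish, contradicting Proposition \ref{prop:span}. The class of $\mathsf j(J)-1$ is additive in $J$, so every element of $\mb/\mb^2$ has a positive multiple of this form.

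Third, let $f:\mb\to\R$ be non-negative on all $\mathsf j(J)-1$, and suppose that it vanishes on $\mb^{d+1}$ for some $d\geq1$. If $\mathsf j(J)=1+v$, then
\[
0\leq f\big(\mathsf j(J^{\#N})-1\big)=\sum_{i=1}^d\binom Nif(v^i),
\]
so $f(v^d)\geq0$. By the second step this holds for all $v\in\mb$, and by (ii) $f(v^d)=0$. Polarization shows that $f$ vanishes on $\mb^d$. As $\mb$ is nilpotent, descending induction gives $f=0$.
\end{proof}

\begin{Lem}\label{lem:factor}
For each weight $\lambda$, there is a $\kk$-linear map $\Ob\to\End_\C(V(\lambda)\otimes V(\lambda)^\vee)$ which sends $\mathsf j(J)$ to $z_{C_1(J)}$ for every knot $J$.
\end{Lem}

\begin{proof}
Fix a regular $t$ with $t_0=0$, and let $\lambda_1$ be the weight with $q^{2\tau\langle\lambda_1,\delta_i\rangle}=e^{\tau t_i}$. The modules $Y_\tau=V(\lambda+\tau\lambda_1)\otimes V(\lambda)^\vee$ form a holomorphic family on a fixed vector space. For small $\tau\neq0$, the module $Y_\tau$ is a direct sum of Verma modules $V(\tau\lambda_1+\gamma)$ and their parity shifts. These correspond to points $x^{(\gamma)}e^{\tau t}$ with $x^{(\gamma)}\in T_r$. The spaces of highest-weight vectors are kernels of holomorphic matrices, so the projections $\Pi_\gamma(\tau)$ are meromorphic at $\tau=0$. For $f\in\widehat\OO$, define the formal Laurent series
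\[
B(f)=\sum_\gamma\Pi_\gamma(\tau)\sum_m\frac{D_m}{D}(x^{(\gamma)}e^{\tau t})\,f_{x(m)}(r\tau t).
\]
By Proposition \ref{prop:cable}, $B(\mathsf j(J))$ is the action of $z_{C_1(J)}$ on $Y_\tau$. It is thus regular at $\tau=0$.

We have $B(gf)=g(r\tau t)B(f)$ for $g\in\kk[[t_1,\dots,t_n]]^W$. By Lemma \ref{lem:cone} and Nakayama's Lemma, the elements $\mathsf j(J)$ generate $\widehat\OO$ as a module over this ring. Hence $B(f)$ is regular for every $f$, and $f\mapsto B(f)\vert_{\tau=0}$ factors through $\Ob$.
\end{proof}

\begin{Prop}\label{prop:average}
There are non-trivial knots $J_1,\dots,J_N$, with $N\geq1$, such that
\[
\sum_{i=1}^N(z_{J_i}-1)=0\quad\text{on }V(\lambda)\otimes V(\lambda)^\vee\text{ for all }\lambda .
\]
\end{Prop}

\begin{proof}
Apply Lemma \ref{lem:cone} to $1-\mathsf j(J)$, with $J$ a trefoil. Clearing denominators and discarding unknots, we obtain a non-empty list of non-trivial knots $J_i'$ with $\sum_i(\mathsf j(J_i')-1)=0$ in $\Ob$. Put $J_i=C_1(J_i')$. These knots are non-trivial. The claim follows from Lemma \ref{lem:factor} and the equality $C_1(O)=O$.
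\end{proof}

\subsection{Construction of the knots}

Take the standard genus one Seifert surface of the unknot, formed by two untwisted bands. Tie the bands into knots $J$ and $J'$ with zero framing, and let $P(J,J')$ be the boundary of the result. Its exterior is obtained by gluing the exteriors of $J$ and $J'$ to that of the Borromean rings. We use three properties.
\begin{itemize}
\item $P(O,J')=P(J,O)=O$.
\item If $J$ and $J'$ are non-trivial, then the gluing tori are incompressible, so $P(J,J')$ is non-trivial.
\item The action of $z_{P(J,J')}$ on a module $V$ is bilinear in the actions of $z_J$ and $z_{J'}$ on $V\otimes V^\vee$.
\end{itemize}

\begin{Thm}\label{thm:main}
Let $n\geq1$ and let $r\geq5$ be a prime which does not divide $n(n+3)$. Then there is a non-trivial knot $J$ such that $z_J$ is the identity on every object of $\cat(r,n)$. In particular, $\Phi_J=1$.
\end{Thm}

\begin{proof}
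Say that a knot $J$ has \emph{order at least $d$} if $\mathsf j(J)-1\in\widehat\OO$ has no terms of degree less than $d$. Every knot has order at least $1$. Given a non-trivial knot $J$ of order at least $d$, we construct one of order at least $2d$.

By Proposition \ref{prop:cable},
\[
D\cdot(\Phi_{C_1(J)}-1)=\sum_mD_m\cdot\big(\Phi_J(x(m)X^r)-1\big).
\]
Lemma \ref{lem:denominator} shows that $\Phi_{C_1(J)}-1$ has depth at least $d$. Let $J_1,\dots,J_N$ be as in Proposition \ref{prop:average}, and put $P_i=P(C_1(J),J_i)$. Apply Proposition \ref{prop:depth} to the pattern $P(-,J_i)$, which sends $O$ to $O$. We find that $\Phi_{P_i}-1$ has depth at least $d$. Since $\nu=\nu_0$ on $\UU$, the knot $P_i$ has order at least $d$.

On the other hand, Proposition \ref{prop:average} and bilinearity give $\sum_i(\Phi_{P_i}-1)=0$. Thus $\prod_i\Phi_{P_i}-1$ is a sum of products of at least two of the functions $\Phi_{P_i}-1$. The non-trivial knot $P_1\#\cdots\#P_N$ therefore has order at least $2d$.

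Since $\Ob$ is finite-dimensional and graded, finitely many repetitions produce a non-trivial knot $J'$ with $\mathsf j(J')=1$ in $\Ob$. By Lemma \ref{lem:factor}, the knot $J''=C_1(J')$ acts as the identity on every $V(\lambda)\otimes V(\lambda)^\vee$. Hence $J=P(J'',J'')$ is non-trivial and has $\Phi_J=1$.

It follows that $z_J$ is the identity on every module with generic weights. Let $Y\in\cat$ be arbitrary. For a generic direction $\lambda_1$ and small $\tau\neq0$, the module $Y\otimes V(\tau\lambda_1)\otimes V(0)^\vee$ has generic weights. By continuity, $z_J$ is the identity on $Y\otimes V(0)\otimes V(0)^\vee$, and hence on its quotient $Y$.
\end{proof}

\subsection{Lens spaces}

For a knot $J$, let $S^3_{a/b}(J)$ be the result of Dehn surgery with slope $a/b$. The manifold $S^3_{a/b}(O)$ is a lens space, $S^3$ or $S^1\times S^2$. Meridians identify the first homology groups of $S^3_{a/b}(J)$ and $S^3_{a/b}(O)$, and hence their abelian flat connections.

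\begin{Cor}\label{cor:lens}
Fix finitely many pairs $(r,n)$ as in Theorem \ref{thm:main}. There are infinitely many knots $J$ of genus one whose universal invariant is trivial in all the categories $\cat(r,n)$ at once. For each of these categories and each slope, the invariants \cite{CGP,DR} of $S^3_{a/b}(J)$ and $S^3_{a/b}(O)$ agree at every admissible flat connection. For each $J$ and all but finitely many slopes, $S^3_{a/b}(J)$ is irreducible and contains an incompressible torus.
\end{Cor}

\begin{proof}
By bilinearity, $P(J,J')$ has trivial universal invariant in any category in which $J$ or $J'$ does. Combining the knots of Theorem \ref{thm:main} in this way gives one non-trivial knot $J_0$ for all the given pairs. As $J'$ runs through the non-trivial knots, the knots $J=P(J_0,J')$ have genus one. Their torus decompositions show that infinitely many of them are distinct.

The manifold $S^3_{a/b}(O)$ has a surgery presentation inside a tubular neighborhood of $O$. Given an admissible flat connection, the stabilizations and handle slides which make this presentation computable can be performed in the same neighborhood. Tying the neighborhood into $J$ gives a computable presentation of $S^3_{a/b}(J)$ with the same colors and linking matrix. This inserts $z_J=\id$ into the evaluation, so the two invariants agree.

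Finally, the Borromean rings are hyperbolic. By Thurston's Dehn filling theorem \cite{Th}, all but finitely many fillings of one cusp are hyperbolic. Gluing two non-trivial knot exteriors to such a filling gives an irreducible manifold in which the gluing tori are incompressible.
\end{proof}

\end{document}
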